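\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand\ceil[1]{\left\lceil#1\right\rceil}
\newcommand\floor[1]{\left\lfloor#1\right\rfloor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the Wu--Yan theorem on\\ colour distributions in Gallai colourings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A \emph{Gallai colouring} is an edge colouring of a complete graph in which no triangle has three different colours. Let $g(k)$ be the least integer such that, for all $n\geq g(k)$, any $k$ non-negative integers with sum $\binom n2$ are the sizes of the colour classes in some Gallai colouring of $K_n$. Answering a question of Gy\'arf\'as, P\'alv\"olgyi, Patk\'os and Wales, Wu and Yan proved that $g(k)=\Theta(k^{1.5}/(\log k)^{0.5})$. We give a short and self-contained proof of this theorem.

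For the upper bound, we write down a single partition of $E(K_n)$ from which every distribution is obtained by greedily colouring the parts. The lower bound is a direct count that does not use Gallai's decomposition theorem.
\end{abstract}

\section{Introduction}
A subgraph of an edge-coloured graph is \emph{rainbow} if no two of its edges share a colour, and an edge colouring of $K_n$ without rainbow triangles is a \emph{Gallai colouring}. Following \cite{WY}, we call a sequence $(e_1,\dots,e_k)$ of non-negative integers \emph{$n$-good} if its sum is $\binom n2$. A colouring \emph{realises} this sequence if it uses colour $i$ on exactly $e_i$ edges for each $i\in[k]$. All logarithms are natural.

Gallai colourings go back to Gallai \cite{G} and were named by Gy\'arf\'as and Simonyi \cite{GS}. The question of which sequences they realise was raised by Gy\'arf\'as, P\'alv\"olgyi, Patk\'os and Wales \cite{GPPW}, who introduced the following quantity.

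\begin{definition}
Let $g(k)$ be the least positive integer $N$ such that, whenever $n\geq N$, every $n$-good sequence $(e_1,\dots,e_k)$ is realised by a Gallai colouring of $K_n$.
\end{definition}

They showed that $2k-2\leq g(k)\leq 8k^2+1$ for $k\geq3$, and asked for the order of growth of $g(k)$. Feffer, Fu and Yan \cite{FFY} narrowed the range to between $\Omega(k^{1.5}/\log k)$ and $O(k^{1.5})$. The answer was found by Wu and Yan \cite{WY}, with essentially the same proof appearing in the earlier preprint \cite{Y} of Yan.

\begin{theorem}[\cite{WY,Y}]\label{main}
$g(k)=\Theta(k^{1.5}/(\log k)^{0.5})$.
\end{theorem}

The purpose of this paper is to give a simpler proof of Theorem~\ref{main}. The upper bound in \cite{WY} comes from an algorithm that splits $K_n$ in a way that depends on the sequence. It sorts the colours into three classes by size, distinguishes two cases, and keeps track of two families of uncoloured cliques. We show that the splitting need not depend on the sequence at all.

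\begin{theorem}\label{upperthm}
Let $k$ be sufficiently large and let $n\geq 8k^{1.5}/(\log k)^{0.5}$. Then $E(K_n)$ has a partition such that every $n$-good sequence $(e_1,\dots,e_k)$ is realised by a Gallai colouring that is constant on each part.
\end{theorem}

Once the partition is written down, the proof amounts to checking four inequalities. The lower bound in \cite{WY} iterates a strengthened form of Gallai's decomposition theorem. We use the same sequence as \cite{WY}, but rule it out by bounding the components of the graph formed by the rarely used colours.

\begin{theorem}\label{lowerthm}
If $k$ is sufficiently large, then $g(k)>\frac14k^{1.5}/(\log k)^{0.5}$.
\end{theorem}

Theorems~\ref{upperthm} and~\ref{lowerthm} together imply Theorem~\ref{main}. (Appending a zero to a sequence shows that $g(k)\leq g(k+1)$, so $g(k)$ is finite for small $k$ too.) The constants $8$ and $\frac14$ replace $5\cdot10^6$ and $\frac1{10}$ in \cite{WY}, although we have not tried to optimise them. Gallai colourings have no rainbow cycles (Lemma~\ref{few}), so Theorem~\ref{upperthm} also recovers the upper bound of \cite{WY} for colourings with no rainbow copy of $H$, where $H$ has degeneracy $2$.

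We prove Theorem~\ref{upperthm} in Section~\ref{upper} and Theorem~\ref{lowerthm} in Section~\ref{lower}. No result from the literature is assumed, and ideas taken from earlier work are credited where they appear.

\section{Upper bound}\label{upper}
In this section, we prove Theorem~\ref{upperthm}. We identify $V(K_n)$ with $[n]$, and use partitions of the following form.

\begin{definition}
Fix a family of disjoint intervals in $[n]$, called blocks.
\begin{itemize}
\item The star $S_v$ of a vertex $v$ consists of all edges $uv$ with $u<v$ if $v$ lies in no block. If $v$ lies in a block $I$, it consists of the edges $uv$ with $u<v$ and $u\in I$.
\item The cut of a block $I$ consists of all edges $uv$ with $u<\min I$ and $v\in I$.
\end{itemize}
The non-empty stars and cuts are called pieces. They partition $E(K_n)$.
\end{definition}

With no blocks, colouring the pieces gives the special Gallai colourings of \cite{GPPW}. In general it gives standard colourings in the sense of \cite{WY}.

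\begin{lemma}\label{gallai}
Any colouring that is constant on each piece is a Gallai colouring.
\end{lemma}
\begin{proof}
Let $u<v<z$. If $z$ lies in no block, or all three vertices lie in one block, then $uz,vz\in S_z$. Otherwise, some block $I$ contains $z$ but not $u$. The cut of $I$ then contains $uz$, together with $uv$ if $v\in I$ and $vz$ if $v\notin I$.
\end{proof}

It remains to colour the pieces so that each colour is used the right number of times. We do this with a standard greedy argument; compare Brown's criterion \cite{B} and the generating partitions of Jones and Carlsson \cite{JC}.

\begin{lemma}\label{greedy}
Let $P_1,\dots,P_s$ be disjoint non-empty sets of edges such that
\[|P_1|+\dots+|P_{\ell-1}|\geq k(|P_\ell|-1)\qquad\text{for all }\ell\in[s].\tag{$*$}\]
If $e_1,\dots,e_k$ are non-negative integers with sum $|P_1|+\dots+|P_s|$, then each $P_\ell$ can be given a single colour so that, for every $i\in[k]$, exactly $e_i$ edges have colour $i$.
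\end{lemma}
\begin{proof}
We use induction on $s$, the case $s=0$ being trivial. By $(*)$ we have $e_1+\dots+e_k>k(|P_s|-1)$, so $e_i\geq|P_s|$ for some $i$. Give $P_s$ colour $i$, replace $e_i$ by $e_i-|P_s|$, and apply the induction hypothesis to $P_1,\dots,P_{s-1}$.
\end{proof}

Our task is therefore to choose the blocks, and then to list the pieces so that a piece with $w$ edges is always preceded by at least $k(w-1)$ edges. Without blocks, the list $S_2,S_3,\dots,S_n$ falls short by at most $k^2/2$ edges. The blocks will supply these edges from their interiors, while having cuts small enough to go at the end of the list.

The idea of holding back edges inside small cliques is due to Feffer, Fu and Yan \cite{FFY}, and such edges are called a \emph{cushion} in \cite{WY}. The idea of gaining a factor of $\log k$ from cliques whose size is inversely proportional to their position is taken from \cite{WY,Y}. What is new is that the cliques are fixed in advance. This is possible because the vertices placed above all the blocks provide enough edges to precede every cut.

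\begin{proof}[Proof of Theorem~\ref{upperthm}]
We first choose the blocks and then list the pieces.

\medskip
\noindent\textbf{Step 1: Choose the blocks}
\medskip

Set
\[r=\frac{4k}{(\log k)^{0.5}},\qquad h=\ceil{k^{2/3}},\qquad x_i=\floor{r\sqrt i},\]
so that $n\geq2r\sqrt k$. Take the $k$ blocks $I_i=\{x_i+1,\dots,x_{i+1}\}$ for $h\leq i<h+k$. Write $t_i=|I_i|$, and note that the cut of $I_i$ has $x_it_i$ edges. The blocks cover the vertices $m+1,\dots,M$, where $m=x_h$ and $M=x_{h+k}$. As $k\to\infty$ we have, uniformly in $i$,
\[t_i=\frac r{\sqrt{i+1}+\sqrt i}+O(1)\sim\frac r{2\sqrt i},\qquad m\sim rk^{1/3},\qquad M\sim r\sqrt k.\]
Hence $k\leq M<n$ for large $k$, and the following hold for every block $I_i$.
\begin{enumerate}[(a)]
\item $t_i\leq k^{2/3}\leq\binom{t_i}2$. Indeed, $k^{2/3}\leq i\leq2k$ gives $t_i=o(k^{2/3})$ and $t_i^2=\Omega(k/\log k)$.
\item $\sum_j\binom{t_j}2\geq\frac12k^2$. Indeed, the sum is asymptotic to $\frac{r^2}8\sum_{j=h}^{h+k-1}\frac1j\sim\frac{r^2}{24}\log k=\frac23k^2$.
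\item $\binom m2\geq kM$. Indeed, $m^2=k^{8/3-o(1)}$ and $kM=k^{5/2-o(1)}$.
\item $M(n-M)\geq kx_it_i$. Indeed, $M(n-M)\geq(1-o(1))kr^2$ and $x_it_i\sim\frac12r^2$.
\end{enumerate}

\medskip
\noindent\textbf{Step 2: List the pieces}
\medskip

We list the pieces in four groups. In each group, we check that a piece with $w$ edges is preceded by at least $k(w-1)$ edges.
\begin{itemize}
\item \emph{The stars inside the blocks, from smallest to largest.} The block $I_i$ contains one star of each size $1,\dots,t_i-1$, so its stars of size less than $w$ have $\binom{\min\{w,t_i\}}2$ edges in total. This is at least $w-1$, since $\binom w2\geq w-1$, and $\binom{t_i}2\geq k^{2/3}\geq w$ by (a). Summing over the $k$ blocks gives at least $k(w-1)$ edges.

\item \emph{The stars $S_2,\dots,S_m$.} The star $S_{w+1}$ has $w$ edges. By (b), the number of edges preceding it is at least
\[\frac{k^2}2+\binom w2\geq\frac{k^2+(w-1)^2}2\geq k(w-1).\]

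\item \emph{The stars $S_{M+1},\dots,S_n$.} Again $S_{w+1}$ has $w$ edges. It is preceded by the $\binom m2$ edges of the second group, and by $w-M$ stars of this group, each with at least $M\geq k$ edges. By (c), this makes at least $kM+k(w-M)=kw$ edges.

\item \emph{The cuts, in any order.} The third group has at least $M(n-M)$ edges, which is at least $kw$ by (d).
\end{itemize}

So $(*)$ holds. By Lemma~\ref{greedy}, every $n$-good sequence $(e_1,\dots,e_k)$ is realised by a colouring that is constant on each piece, and by Lemma~\ref{gallai} this is a Gallai colouring.
\end{proof}

\section{Lower bound}\label{lower}
In this section, we prove Theorem~\ref{lowerthm}. We need two well-known facts. The first is due to Erd\H os, Simonovits and S\'os \cite{ESS} (see also \cite{BPV}), and the second is a routine step in proofs of Gallai's decomposition theorem.

\begin{lemma}\label{few}
A Gallai colouring of $K_n$ has no rainbow cycle, and so uses at most $n-1$ colours.
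\end{lemma}
\begin{proof}
A shortest rainbow cycle is not a triangle, so it has a chord. The ends of the chord divide the cycle into two paths. One of these avoids the colour of the chord, and forms with it a shorter rainbow cycle, a contradiction. Hence, choosing one edge of each colour gives a forest.
\end{proof}

\begin{lemma}\label{uniform}
In a Gallai colouring, let $F$ be a connected subgraph and let $v$ be a vertex outside $F$. If no edge from $v$ to $F$ has a colour that appears on $F$, then all edges from $v$ to $F$ have the same colour.
\end{lemma}
\begin{proof}
For each edge $xy$ of $F$, neither $vx$ nor $vy$ has the colour of $xy$, so $vx$ and $vy$ have the same colour. The claim follows as $F$ is connected.
\end{proof}

The next lemma says that if no colour is used very often, then few edges have rarely used colours. An estimate of this form is implicit in \cite{FFY,WY}, where it is obtained by repeated decomposition.

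\begin{lemma}\label{rare}
Suppose that a Gallai colouring of $K_n$ uses each colour at most $a$ times. Let $b$ be a positive integer, and call an edge rare if its colour is used at most $b$ times. Then the number of rare edges is at most $\binom{b+1}2+a\log n$.
\end{lemma}
\begin{proof}
Let $F_1,\dots,F_s$ be the components of the spanning subgraph formed by the rare edges, and let their numbers of vertices be $t_1\geq\dots\geq t_s$.

We first show that $t_1\leq b+1$. Let $T$ be a largest monochromatic tree in $F_1$. As $T$ has at most $b$ edges, it suffices to show that $T$ spans $F_1$. If it does not, then some vertex $v$ outside $T$ sends a rare edge to $T$. By maximality, no edge from $v$ to $T$ has the colour of $T$, so by Lemma~\ref{uniform} all these edges have one colour. They are therefore all rare, and form a monochromatic tree in $F_1$ larger than $T$, a contradiction.

Next we show that $t_i^2\leq2a/i$ for $2\leq i\leq s$. No edge between different components is rare, so by Lemma~\ref{uniform} each vertex sends only one colour to each component not containing it. It follows that all edges between any two given components have the same colour. Pick one vertex from each of $F_1,\dots,F_i$. By Lemma~\ref{few}, at most $i-1$ colours appear on the $\binom i2$ edges between these vertices, so some colour appears on at least $i/2$ of them. This colour joins at least $i/2$ pairs of components, each pair contributing at least $t_i^2$ edges. Hence $it_i^2/2\leq a$.

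The number of rare edges is thus at most
\[\sum_{i=1}^s\binom{t_i}2\leq\binom{b+1}2+\sum_{i=2}^s\frac ai\leq\binom{b+1}2+a\log n.\qedhere\]
\end{proof}

We finish by applying Lemma~\ref{rare} to the sequence of Wu and Yan.

\begin{proof}[Proof of Theorem~\ref{lowerthm}]
Let $n=\floor{\frac14k^{1.5}/(\log k)^{0.5}}$ and $b=\floor{k/2}$, with $k$ large enough that $n\geq k$. Put $e_1=\dots=e_b=b$, and divide the remaining $\binom n2-b^2\geq0$ as evenly as possible among $e_{b+1},\dots,e_k$. This gives an $n$-good sequence whose entries are all at most $\frac2k\binom n2+1\leq n^2/k$.

Suppose that a Gallai colouring realises this sequence. It has at least $b^2$ rare edges, so Lemma~\ref{rare} with $a=n^2/k$ gives
\[\binom b2=b^2-\binom{b+1}2\leq\frac{n^2}k\log n\leq\frac{k^2}{16\log k}\cdot\frac32\log k=\frac3{32}k^2.\]
This is false for large $k$, since $\binom b2\sim\frac18k^2$. Therefore $g(k)\geq n+1$, and the theorem follows.
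\end{proof}

\begin{thebibliography}{99}

\bibitem{BPV} R. N. Ball, A. Pultr and P. Vojt\v echovsk\'y. Colored graphs without colorful cycles. \emph{Combinatorica}, 27 (2007), 407--427.

\bibitem{B} J. L. Brown, Jr. Note on complete sequences of integers. \emph{American Mathematical Monthly}, 68 (1961), 557--560.

\bibitem{ESS} P. Erd\H os, M. Simonovits and V. T. S\'os. Anti-Ramsey theorems. In \emph{Infinite and Finite Sets (Keszthely, 1973)}, Colloq. Math. Soc. J\'anos Bolyai 10, North-Holland, 1975, 633--643.

\bibitem{FFY} J. Feffer, Y. Fu and J. Yan. Remarks on the distribution of colors in Gallai colorings. \emph{Discrete Mathematics}, 343 (2020), 111996.

\bibitem{G} T. Gallai. Transitiv orientierbare Graphen. \emph{Acta Mathematica Academiae Scientiarum Hungaricae}, 18 (1967), 25--66.

\bibitem{GPPW} A. Gy\'arf\'as, D. P\'alv\"olgyi, B. Patk\'os and M. Wales. Distribution of colors in Gallai colorings. \emph{European Journal of Combinatorics}, 86 (2020), 103087.

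\bibitem{GS} A. Gy\'arf\'as and G. Simonyi. Edge colorings of complete graphs without tricolored triangles. \emph{Journal of Graph Theory}, 46 (2004), 211--216.

\bibitem{JC} B. Jones and J. G. Carlsson. Minimum size generating partitions and their application to demand fulfillment optimization problems. arXiv:1909.09363, 2019.

\bibitem{WY} Z. Wu and J. Yan. Distribution of colours in rainbow $H$-free colourings. arXiv:2309.05606, 2023.

\bibitem{Y} J. Yan. Realising every colour distribution sequence with a Gallai colouring. arXiv:2303.10748, 2023.

\end{thebibliography}

\end{document}
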